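\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\kk}{\mathbf k}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\GS}{\mathcal G}
\newcommand{\PP}{\mathbf P}
\newcommand{\RP}{\mathbf P_{\mathrm{res}}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

\title{Residue polytopes through flows on graph minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini, Esteves and Garcez attach a residue space and a residue polytope to each ordered partition of the vertices of a finite graph. They prove that the dimension of each residue space is the genus of the graph, and that the residue polytopes are exactly the faces of a single polytope. We give a short, self-contained proof of both theorems. On each level, the residue conditions are the equations for a flow on a minor of the graph. Counting the vertices and edges of these minors gives the dimension, and also the inequalities of the polytopes, from which the faces can be read.
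\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a finite graph with $V\neq\emptyset$. It may be disconnected, and may have loops and parallel edges. For $S\subseteq V$, let $e(S)$ and $c(S)$ be the numbers of edges and of connected components of the induced subgraph $G[S]$. The \emph{genus} of $G[S]$ is
\[
g(S)\coloneqq e(S)-|S|+c(S).
\]
Thus $g(\emptyset)=0$. We write $g\coloneqq g(V)$.

Every edge, even a loop, carries two distinct opposite \emph{arrows} $a$ and $\bar a$. We write $\E$ for the set of all arrows, $\E_v$ for those with tail $v$, and $\E(I,J)$ for those with tail in $I$ and head in $J$.

An ordered partition $\pi=(\pi_1,\dots,\pi_r)$ of $V$ into nonempty parts makes $G$ a \emph{level graph}, in which the vertices of $\pi_n$ have \emph{level} $n$. Giving $\pi$ is the same as giving its \emph{filtration}
\[
\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_r=V,\qquad F_n\coloneqq\pi_1\cup\dots\cup\pi_n.
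\]
An arrow is \emph{horizontal} if its ends have the same level, and \emph{downward} if the level of its head is a larger number than that of its tail.

Fix a field $\kk$. Following \cite{AEG}, the \emph{residue space} $\GS_\pi\subseteq\kk^{\E}$ is the set of solutions $\psi=(\psi_a)$ of the following equations.
\begin{enumerate}[label=(R\arabic*),itemsep=3pt]
\item\label{R1} \emph{Downward vanishing:} $\psi_a=0$ if $a$ is downward.
\item\label{R2} \emph{Local residue conditions:} $\sum_{a\in\E_v}\psi_a=0$ for all $v\in V$.
\item\label{R3} \emph{Rosenlicht conditions:} $\psi_a+\psi_{\bar a}=0$ if $a$ is horizontal.
\item\label{R4} \emph{Global residue conditions:} $\sum_{a\in\E(\pi_n,\Xi)}\psi_a=0$ for all $n$ and all connected components $\Xi$ of $G[F_{n-1}]$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 1.1]{AEG}}]\label{thm:dim}
For every ordered partition $\pi$ of $V$, we have $\dim_\kk\GS_\pi=g$.
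\end{thm}

For $I\subseteq V$, let $\theta_I$ be the projection of $\kk^\E$ that sets to zero the coordinates of all arrows with tail outside $I$. Put $\gamma_\pi(I)\coloneqq\dim_\kk\theta_I(\GS_\pi)$. The \emph{residue polytope} of $(G,\pi)$ is the base polytope of $\gamma_\pi$,
\[
\PP_\pi\coloneqq\bigl\{q\in\R^V \bigm| q(I)\leq\gamma_\pi(I)\text{ for all }I\subseteq V,\text{ and }q(V)=\gamma_\pi(V)\bigr\},
\]
where $q(I)\coloneqq\sum_{v\in I}q(v)$. (The equation for $q(V)$ is missing from the display in \cite[\S1]{AEG}, but is part of the definition of base polytope in \cite[\S5]{AEG}.) The polytope of the partition with one part is denoted $\RP$.

We write $\pi'\succeq\pi$ if $\pi'$ is a \emph{coarsening} of $\pi$, that is, if it is obtained by merging consecutive parts of $\pi$. Equivalently, the filtration of $\pi'$ is a subchain of that of $\pi$. Faces of a polytope are understood to be nonempty, and include the polytope itself.

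\begin{thm}[{\cite[Theorem 1.2]{AEG}}]\label{thm:faces}
The faces of $\RP$ are exactly the polytopes $\PP_\pi$, for $\pi$ an ordered partition of $V$. If $\pi'\succeq\pi$, then $\PP_\pi$ is contained in $\PP_{\pi'}$ and is a face of it.
\end{thm}

We deduce both theorems from one observation, Lemma~\ref{lem:key}. Shrink each component of $G[F_{n-1}]$ to a vertex. Then \ref{R4} becomes Kirchhoff's law at the new vertices, just as \ref{R2} is Kirchhoff's law at the old ones. So the part of $\GS_\pi$ on level $n$ is the space of flows on a minor of genus $g(F_n)-g(F_{n-1})$, and Theorem~\ref{thm:dim} follows by adding up. The same count, applied to subsets of a level, gives
\begin{equation}\label{eq:face}
\PP_\pi=\bigl\{q\in\RP\bigm| q(F_n)=g(F_n)\text{ for }n=1,\dots,r\bigr\},
\end{equation}
and this leads to Theorem~\ref{thm:faces}.

The proofs occupy Sections~\ref{sec:flows} and~\ref{sec:faces}. Apart from linear algebra and the dimension of the space of flows on a graph, they use only two elementary facts on polytopes \cite[Chapter~2]{Ziegler}. First, turning valid inequalities into equations cuts out a face or the empty set. Second, the relative interiors of distinct faces are disjoint.

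\subsection{Background and earlier work}
The conditions \ref{R1}--\ref{R4} constrain the residues of limits of Abelian differentials on degenerating Riemann surfaces. The last one is due to Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM}.

The only earlier proof of Theorems~\ref{thm:dim} and~\ref{thm:faces} that we know is the one in \cite{AEG}. There, the four conditions are imposed in turn, and the redundancies among them are counted by means of set-theoretically independent collections of vectors and the summits of the level graph (\S\S2--4). Then $\GS_\pi$ is shown to be a limit of rescalings of $\GS_{\pi'}$ in a Grassmannian, such limits are identified with splittings of submodular functions, and a theorem on the faces of base polytopes is quoted (\S\S5--6). Lemma~\ref{lem:key} replaces both the count of redundancies and the degeneration. The degeneration is of independent interest, and we recover it as a by-product in Section~\ref{sec:degeneration}.

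Several of our ingredients have precedents. For the partition with one part, \cite[\S1]{AEG} already identifies the residue space with the space of flows and $\gamma_\pi(I)$ with the genus of a contraction. Lemma~\ref{lem:key} extends this to all partitions. Working level by level, with a telescoping sum, is also part of \cite[\S4]{AEG}. Temkin and Tyomkin \cite[\S3.1]{TT} derive the global residue condition by summing Kirchhoff's law for their residue function over a component lying above a given level. Benirschke \cite[\S4]{Ben} studies that condition through a level filtration on the homology of a surface. The minors we use for whole levels are instances of the graded minors of Amini and Nicolussi \cite{AN}. Finally, the description of faces of base polytopes by chains of tight sets is classical, going back to Edmonds \cite{Edmonds} and Shapley \cite{Shapley}; see \cite[\S3.3]{Fujishige}. We include the few lines of that argument that are needed, and claim no novelty for them.

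\section{Flows on minors and proof of Theorem~\ref{thm:dim}}\label{sec:flows}

\subsection{Flows}
A \emph{flow} on a graph is a $\kk$-valued function $\varphi$ on its arrows which is antisymmetric, $\varphi_{\bar a}=-\varphi_a$, and satisfies \emph{Kirchhoff's law}: at each vertex, its values on the outgoing arrows sum to zero. Over any field, the dimension of the space of flows is the genus of the graph. Indeed, antisymmetric values given outside a spanning forest extend uniquely to a flow, as one sees by removing the leaves of the forest one at a time.

Let $Z(S)\subseteq\kk^\E$ be the space of flows on $G[S]$, extended by zero, so that $\dim Z(S)=g(S)$. Since $Z(S)\cap Z(S')=Z(S\cap S')$ and $Z(S)+Z(S')\subseteq Z(S\cup S')$, we have
\begin{equation}\label{eq:super}
g(S)+g(S')\leq g(S\cup S')+g(S\cap S')\qquad\text{for all }S,S'\subseteq V.
\end{equation}

\subsection{The residue conditions on one level}
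Fix $\pi$. For $S\subseteq V$, let $\GS_\pi^S$ be the space of those $\psi\in\GS_\pi$ that vanish on all arrows with tail outside $S$. Each equation in \ref{R1}--\ref{R4} involves only arrows whose tails lie on a single level. Hence
\begin{equation}\label{eq:sum}
\GS_\pi^S=\bigoplus_{n=1}^r\GS_\pi^{S\cap\pi_n}.
\end{equation}

\begin{lemma}\label{lem:key}
Let $T\subseteq\pi_n$ and $S\coloneqq F_{n-1}\cup T$. Let $H$ be the graph obtained from $G[S]$ by shrinking each component of $G[F_{n-1}]$, with all its edges, to a vertex. Then $\GS_\pi^T$ is isomorphic to the space of flows on $H$, and
\[
\dim\GS_\pi^T=g(F_{n-1}\cup T)-g(F_{n-1}).
\]
\end{lemma}

\begin{proof}
An element of $\GS_\pi^T$ vanishes on the arrows from $T$ to $V\setminus F_n$, by \ref{R1}. It also vanishes on the arrows from $T$ to $\pi_n\setminus T$, by \ref{R3}, because their opposites have tail outside $T$. So it is supported on $\E(T,S)$, which is the set of arrows of $H$ with tail in $T$.

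Let $\psi\in\kk^\E$ be any vector supported on $\E(T,S)$. It satisfies \ref{R1}. Every edge of $H$ has an end in $T$, so we may define a function $\varphi$ on the arrows of $H$ by
\[
\varphi_a\coloneqq\psi_a\quad\text{if the tail of $a$ is in $T$},\qquad \varphi_a\coloneqq-\psi_{\bar a}\quad\text{otherwise}.
\]
Each antisymmetric function on the arrows of $H$ comes in this way from exactly one $\psi$. Moreover:
\begin{itemize}
\item \ref{R3} says that $\varphi$ is antisymmetric;
\item \ref{R2} is Kirchhoff's law for $\varphi$ at the vertices of $T$;
\item \ref{R4} is trivial on levels other than $n$, and on level $n$ it is Kirchhoff's law for $\varphi$ at the shrunken components $\Xi$, since the sum of $\varphi$ over the arrows leaving $\Xi$ is $-\sum_{a\in\E(\pi_n,\Xi)}\psi_a$.
\end{itemize}
Thus $\psi\in\GS_\pi^T$ if and only if $\varphi$ is a flow.

The graph $H$ has $e(S)-e(F_{n-1})$ edges and $|S|-|F_{n-1}|+c(F_{n-1})$ vertices. It has $c(S)$ components, because only connected subgraphs were shrunk. Its genus is therefore $g(S)-g(F_{n-1})$.
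\end{proof}

\subsection{Proof of Theorem~\ref{thm:dim}}
By \eqref{eq:sum} and Lemma~\ref{lem:key},
\[
\dim\GS_\pi=\sum_{n=1}^r\dim\GS_\pi^{\pi_n}=\sum_{n=1}^r\bigl(g(F_n)-g(F_{n-1})\bigr)=g.
\]
This proves the theorem.\qed

\subsection{An example}
Let $G$ be the complete bipartite graph with sides $\{u_1,u_2\}$ and $\{w_1,w_2,w_3\}$, so $g=2$. Take $\pi=(\{u_1,u_2\},\{w_1,w_2\},\{w_3\})$. The graphs $H$ for the three levels are a pair of isolated vertices, a cycle of length four, and a pair of vertices joined by two edges. Their genera are $0$, $1$ and $1$. Without \ref{R4}, each $w_i$ would contribute one dimension. Kirchhoff's law at $u_1$ and $u_2$ in the second graph ties together the contributions of $w_1$ and $w_2$.

\section{Proof of Theorem~\ref{thm:faces}}\label{sec:faces}

We first write down the inequalities of $\PP_\pi$.

\begin{prop}\label{prop:ineq}
For $q\in\R^V$, the following are equivalent.
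\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item\label{one} $q\in\PP_\pi$.
\item\label{two} $q(F_n)=g(F_n)$ for all $n$, and $q(S)\geq g(S)$ whenever $F_{n-1}\subsetneq S\subsetneq F_n$ for some $n$.
\item\label{three} $q(F_n)=g(F_n)$ for all $n$, and $q(S)\geq g(S)$ for all $S\subseteq V$.
\end{enumerate}
\end{prop}

\begin{proof}
The kernel of $\theta_{V\setminus S}$ on $\GS_\pi$ is $\GS_\pi^S$, so $\gamma_\pi(V\setminus S)=g-\dim\GS_\pi^S$ by Theorem~\ref{thm:dim}. Hence \ref{one} means that $q(V)=g$ and $q(S)\geq\dim\GS_\pi^S$ for all $S$. By \eqref{eq:sum}, it suffices to impose these inequalities on subsets of a single level. By Lemma~\ref{lem:key}, they then read
\begin{equation}\label{eq:level}
q(T)\geq g(F_{n-1}\cup T)-g(F_{n-1})\qquad\text{for all $n$ and all }T\subseteq\pi_n.
\end{equation}
The $r$ inequalities with $T=\pi_n$ add up to $q(V)\geq g$. So, given \eqref{eq:level}, we have $q(V)=g$ if and only if all $r$ of them are equalities, that is, $q(F_n)=g(F_n)$ for all $n$. Under these equations, \eqref{eq:level} becomes $q(F_{n-1}\cup T)\geq g(F_{n-1}\cup T)$. Thus \ref{one} and \ref{two} are equivalent.

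Clearly \ref{three} implies \ref{two}. Conversely, assume \ref{two}, so that \eqref{eq:level} holds. Let $S\subseteq V$ and put $S_n\coloneqq S\cap F_n$. Using \eqref{eq:level}, and then \eqref{eq:super} for the sets $F_{n-1}$ and $S_n$, we get
\[
q(S\cap\pi_n)\geq g(F_{n-1}\cup S_n)-g(F_{n-1})\geq g(S_n)-g(S_{n-1}).
\]
Summing over $n$ gives $q(S)\geq g(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Apply Proposition~\ref{prop:ineq}\ref{three} to the partition with one part. It shows that $\RP$ is defined by $q(V)=g$ and the inequalities $q(S)\geq g(S)$ for $S\subseteq V$. Applied to $\pi$, it then gives \eqref{eq:face}: the polytope $\PP_\pi$ is obtained from $\RP$ by turning the inequalities for $F_1,\dots,F_r$ into equations. If $\pi'\succeq\pi$, the equations for $\pi'$ are among these, so $\PP_\pi$ is obtained from $\PP_{\pi'}$ in the same way. In particular, $\PP_\pi\subseteq\PP_{\pi'}$.

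If all parts of $\pi$ are singletons, Proposition~\ref{prop:ineq}\ref{two} has no inequalities, and its equations have exactly one solution. Every ordered partition is a coarsening of one of this kind, so no $\PP_\pi$ is empty. Therefore $\PP_\pi$ is a face of $\RP$, and of $\PP_{\pi'}$ for each $\pi'\succeq\pi$.

Finally, let $\Phi$ be a face of $\RP$, and pick $q$ in its relative interior. Among the sets $S$ with $q(S)=g(S)$, choose a maximal chain. It contains $\emptyset$ and $V$, so it is the filtration of an ordered partition $\pi$. Then $q$ satisfies the equations in Proposition~\ref{prop:ineq}\ref{two}. By maximality of the chain, it satisfies all the inequalities there strictly. So $q$ is in the relative interior of the face $\PP_\pi$ as well, whence $\Phi=\PP_\pi$.
\end{proof}

\section{Degeneration}\label{sec:degeneration}

This section is not needed for the two theorems. It shows that Lemma~\ref{lem:key} also yields the limit formula through which they were first connected.

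Choose integers $d_1<\dots<d_r$. Let $x$ be the automorphism of $\kk(t)^\E$ that multiplies by $t^{-d_n}$ the coordinates of the arrows with tail in $\pi_n$.

\begin{prop}[{\cite[Theorem 6.1]{AEG}}]
If $\pi'\succeq\pi$, then $\lim_{t\to0}x\cdot\GS_{\pi'}=\GS_\pi$ in the Grassmannian of $g$-dimensional subspaces of $\kk^\E$.
\end{prop}

\begin{proof}
In the setting of Lemma~\ref{lem:key}, a flow on $G[S]$ restricts to a flow on $H$, as one sees by summing Kirchhoff's law over each $\Xi$. Thus $\theta_{\pi_n}$ maps $Z(S)$ into $\GS_\pi^{S\cap\pi_n}$. The kernel is $Z(F_{n-1})$, so comparing dimensions gives
\begin{equation}\label{eq:graded}
\theta_{\pi_n}\bigl(Z(S)\bigr)=\GS_\pi^{S\cap\pi_n}\qquad\text{whenever }F_{n-1}\subseteq S\subseteq F_n.
\end{equation}

Let $\psi\in\GS_\pi^{\pi_n}$. By \eqref{eq:graded}, $\psi=\theta_{\pi_n}(z)$ for some $z\in Z(F_n)$. Let $\pi'_m$ be the part of $\pi'$ that contains $\pi_n$, and put $y\coloneqq\theta_{\pi'_m}(z)$. The set $F_n$ lies between the terms $F'_{m-1}$ and $F'_m$ of the filtration of $\pi'$, so $y\in\GS_{\pi'}$ by \eqref{eq:graded} for $\pi'$. Also, $y$ is supported on arrows with tail in $F_n$, and $\theta_{\pi_n}(y)=\psi$. Hence $t^{d_n}x\cdot y$ is a polynomial in $t$ with constant term $\psi$.

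Do this for each member of a basis of $\GS_\pi$ adapted to \eqref{eq:sum}. We obtain $g$ polynomial vectors in $x\cdot(\GS_{\pi'}\otimes\kk(t))$ whose values at $t=0$ form a basis of $\GS_\pi$. They are therefore independent, and by Theorem~\ref{thm:dim} they span $x\cdot(\GS_{\pi'}\otimes\kk(t))$. The claim follows.
\end{proof}

\end{document}
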